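\documentclass{amsart}

\RequirePackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\LL}{\mathcal{L}^{\otimes}}

\begin{document}

\title[Polynomial prediction rules]{Exchangeable sequences with polynomial prediction rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=(X_1,X_2,\ldots)$ be an exchangeable sequence in a standard space, and let $\sigma_n$ be the conditional distribution of $X_{n+1}$ given $X_1,\ldots,X_n$. Suppose that $\sigma_n\ll\sigma_{n+1}$ and that, up to a non-random factor, $\sigma_n$ is a fixed polynomial in $\sum_{i=1}^n\delta_{X_i}$. In degree one, these are the kernel based Dirichlet sequences. We determine all such sequences in every degree. Each observation consists of a fixed number of draws from each of finitely many independent Dirichlet processes, followed by a randomization from which the unordered draws can be recovered. Consequently, among the priors with such a prediction rule, only the Dirichlet process has finite-dimensional distributions with full support. The proof rests on a nonlinear version of the theorem that Markov projections are conditional expectations. We also consider ratios of polynomials, and show that a prior on positive densities with a rational prediction rule is concentrated on the histograms over one fixed countable partition.
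\end{abstract}

\maketitle

\section{Introduction}

In what follows, $(S,\mathcal{B})$ is a standard Borel space and $X=(X_1,X_2,\ldots)$ is an $S$-valued random sequence. We write $\mathcal{F}_n=\sigma(X_1,\ldots,X_n)$ and
\begin{gather*}
\sigma_0=\nu=P(X_1\in\cdot),\qquad\sigma_n=P(X_{n+1}\in\cdot\mid\mathcal{F}_n).
\end{gather*}
The sequence $(\sigma_n)$ is the {\em prediction rule} of $X$. When $X$ is exchangeable, $\mu$ denotes the random probability measure given which $X$ is i.i.d., and the law of $\mu$ is the {\em prior}.

Hansen and Pitman \cite{HP} pointed out how rarely an exchangeable sequence has an explicit prediction rule. In response, Berti, Dreassi, Leisen, Pratelli and Rigo \cite{BDLPR} introduced the class $\mathcal{L}$ of sequences such that
\begin{gather*}
\sigma_n=\frac{\theta\nu+\sum_{i=1}^nK(X_i)}{\theta+n},
\end{gather*}
where $\theta>0$ and $K$ is a regular conditional distribution (r.c.d.) for $\nu$ given a sub-$\sigma$-field. These {\em kernel based Dirichlet sequences} are exchangeable, and $K(x)=\delta_x$ gives the Dirichlet sequences of \cite{BM}. The conjecture of \cite{BDLPR} that no other kernel yields exchangeability was proved by Sariev and Savov \cite{SS1}.

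In these rules each observation acts on its own. One could hope to obtain many more models, and in particular a tractable prior on smooth densities, by letting the observations act in pairs, in triples, and so on. This paper determines what can be obtained in this way.

\subsection{Polynomial and rational rules}

A {\em kernel} is a measurable map whose values are finite signed measures. It is {\em bounded} if the total variation norm $\norm{\cdot}$ of its values is bounded. For $0\le k\le d$, let $R_k$ be a symmetric kernel from $S^k$ to $S$. Put
\begin{gather*}
R[x_1,\ldots,x_n]=\sum_{I\subset\{1,\ldots,n\},\ \abs{I}\le d}R_{\abs{I}}(x_I),\qquad x_I=(x_i:i\in I).
\end{gather*}
The prediction rule is {\em polynomial} if, for some such kernels and some constants $c_n\ne0$,
\begin{gather}\label{poly}
\sigma_n=\frac{R[X_1,\ldots,X_n]}{c_n}\qquad\text{a.s. for all large }n.
\end{gather}
Every polynomial in the measure $\sum_i\delta_{X_i}$ has the form $R[X_1,\ldots,X_n]$. Moreover,
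\begin{gather}\label{times}
(n-k)\sum_{\abs{I}=k}R_k(x_I)=\sum_{\abs{J}=k+1}\ \sum_{I\subset J,\,\abs{I}=k}R_k(x_I).
\end{gather}
Hence \eqref{poly} also covers polynomials whose terms are weighted by rational functions of $n$. We use \eqref{poly} together with the condition
\begin{gather}\label{reg}
\sigma_n\ll\sigma_{n+1}\qquad\text{a.s. for all }n\ge0,
\end{gather}
which says that an observation never rules out an event that was possible before. Condition \eqref{reg} is automatic in the urn setting, where $R_k\ge0$ and \eqref{poly} holds for all $n\ge0$. In general it is needed to exclude degenerate cases; see Example \ref{line}.

The prediction rule is {\em rational} if, for some bounded kernels $R_k$,
\begin{gather}\label{rat}
\sigma_n=\frac{R[X_1,\ldots,X_n]}{R[X_1,\ldots,X_n](S)}\qquad\text{a.s. for all large }n,
\end{gather}
where the denominator is a.s. non-zero but may be random.

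\subsection{Definition of $\LL$}

A {\em scheme} consists of a standard space $T$, a measurable partition $T_1,\ldots,T_r$ of $T$, and positive integers $m_1,\ldots,m_r$. The points of $T_j$ are the {\em colors of type} $j$, and $m=\sum_jm_j$ is the {\em order} of the scheme. Let $\Y$ be the space of counting measures $y$ on $T$ such that $y(T_j)=m_j$ for all $j$. We allow $r=0$, in which case $\Y=\{0\}$. For a measure $\beta$ on $T$, we denote by $\beta_j$ its restriction to $T_j$. For a measure $q$ and a kernel $L$, we write $qL=\int L(x)\,q(dx)$.

Two measures on $\Y$ are used throughout. They are the images, under the map $(t_{j,i})\mapsto\sum_{j,i}\delta_{t_{j,i}}$, of
\begin{gather*}
\prod_{j=1}^r\prod_{i=1}^{m_j}\frac{\beta_j(dt_{j,i})}{m_j}\qquad\text{and}\qquad\prod_{j=1}^r\prod_{i=1}^{m_j}\frac{\bigl(\beta_j+\sum_{l<i}\delta_{t_{j,l}}\bigr)(dt_{j,i})}{\beta(T_j)+i-1}.
\end{gather*}
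We call the first $M(\beta)$ and the second $Q(\beta)$. If $\beta\ge0$ and $\beta(T_j)=m_j$ for all $j$, then $M(\beta)$ describes independent sampling and has mean $\beta$. The measure $Q(\beta)$ describes sampling from $r$ independent P\'olya urns.

Fix a scheme and a finite measure $\alpha$ on $T$ such that no $\alpha_j$ is zero or concentrated at one point. Fix also a measurable map $h:S\rightarrow\Y$ and a probability kernel $K$ from $\Y$ to $S$ such that $K(y)(h=y)=1$ for $Q(\alpha)$-almost all $y$. We say that $X$ is a {\em product Dirichlet sequence} of order $m$, and write $X\in\LL$, if
\begin{gather}\label{rule}
\sigma_n=Q\Bigl(\alpha+\sum_{i=1}^nh(X_i)\Bigr)K\qquad\text{a.s. for all }n\ge0.
\end{gather}
In this case, $K$ is a r.c.d. for $\nu$ given $h$.

\begin{ex}
Order zero gives the i.i.d. sequences. In order one, $\Y$ can be identified with $T$, and \eqref{rule} is the rule of \cite{BDLPR} with $\theta=\alpha(T)$ and kernel $K\circ h$. Thus $\mathcal{L}$ consists of the members of $\LL$ of order at most one.
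\end{ex}

\begin{ex}\label{two}
There are two kinds of schemes of order two. If $m_1=m_2=1$, then $h(X_n)$ records the $n$-th terms of two independent Dirichlet sequences. The rule recombines the first color of one past observation with the second color of another. If $r=1$ and $m_1=2$, then $h(X_n)$ is the unordered pair $\{Z_{2n-1},Z_{2n}\}$, where $Z$ is a single Dirichlet sequence.
\end{ex}

\subsection{Earlier characterizations}

Regazzini \cite{REG} and Lo \cite{LO} characterized Dirichlet sequences by the requirement that $\sigma_n$ be a convex combination of $\nu$ and the empirical measure. For finite $S$, this is closely related to Johnson's sufficientness postulate \cite{ZAB}. Hill, Lane and Sudderth \cite{HLS} classified the exchangeable two-color urn processes. The results closest to ours are those of Sariev and Savov. In \cite{SS1} they treat \eqref{rat} with $d=1$ and positive reinforcement, and in \cite{SS2} they treat mixtures of $\nu$ and $n^{-1}\sum_iK(X_i)$. Null and signed reinforcements are studied in \cite{CSS}. In these three papers the reinforcement is linear in the data. We know of no earlier classification for $d\ge2$.

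\subsection{Our contribution}

We prove the following facts.

\begin{itemize}

\item A sequence is exchangeable and satisfies \eqref{poly} and \eqref{reg} if and only if it belongs to $\LL$ (Theorem \ref{main}). The degree is arbitrary, and the kernels are not assumed to be positive, continuous or dominated. In particular, a polynomial rule forces a Sethuraman-type representation and conjugacy.

\item Under the same conditions, $X$ is a Dirichlet sequence if and only if the finite-dimensional distributions of $\mu$ have full support (Corollary \ref{supp}).

\item If the rule is rational and $\mu$ has a positive density, then $\mu$ is a histogram over a non-random countable partition (Theorem \ref{hist}). Hence no non-degenerate prior on smooth positive densities has a rational prediction rule (Corollary \ref{smooth}).

\end{itemize}

The proof of Theorem \ref{main} has three parts. First, the leading term of the rule is a polynomial projection on a space of measures, and we classify such projections (Theorem \ref{proj}). This produces a scheme for each value of $\mu$. Second, we show that all these schemes come from a single one, although different values of $\mu$ may be mutually singular. Third, we return to finite $n$ and identify the prior.

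Some of the ideas have known predecessors. The linear counterpart of Theorem \ref{proj} is the description of Markov projections as conditional expectations \cite{DOU}. For finite $S$, the factorization in its proof is a form of the Horn uniformization of Kapranov \cite{KAP} and Huh \cite{HUH}; see also \cite{DMS}. Products of multinomial models were conjectured by Clarke and Cox \cite[Conjecture 4.8]{CC} to be the only solutions of a related problem on lattice polytopes. Lemma \ref{ore} is a special case of the Ore--Sato theorem \cite{AP}. We prove all that we need from these sources.

\section{Preliminaries}

Sums and products over $t\in y$ take multiplicities into account. We write $y_t=y\{t\}$ and
\begin{gather*}
\ell^y=\prod_{t\in y}\ell(t),\qquad y!=\prod_ty_t!,\qquad(u)_y=\prod_t(u_t)_{y_t},
\end{gather*}
where $(z)_k=z(z+1)\cdots(z+k-1)$. A map $h:S\rightarrow\Y$ is also regarded as a kernel from $S$ to $T$, so that $qh$ is a measure on $T$. The space of probability measures on $\mathcal{B}$ is $\mathcal{P}$. We identify $L^1(\lambda)$ with the finite signed measures $q\ll\lambda$.

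By {\em polarization} we mean the following fact: if $L$ is a bounded symmetric kernel on $S^d$ and $q^dL=0$ for all probabilities $q\ll\lambda$, then $L=0$ $\lambda^d$-a.e.

Fix a countable field $\mathcal{B}_0$ generating $\mathcal{B}$, and let $E$ be the space of $\mathcal{B}_0$-simple functions. It is the union of an increasing sequence of finite-dimensional spaces $E_N$. A {\em polynomial on} $E$ is a function whose restrictions to the $E_N$ are polynomials of bounded degree. Such polynomials have unique factorization. Indeed, once the restriction to $E_N$ has full degree, its number of irreducible factors does not increase with $N$. From the index where this number stabilizes, the factorizations are compatible.

A polynomial on $E$ with values in $L^1(\lambda)$ has countably many coefficients. By choosing a version of each, we obtain a real polynomial at every point of $S$. Identities between such polynomials then hold outside a single null set.

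We need two lemmas. The first provides a substitute for a generic point.

\begin{lem}\label{gen}
Let $f:L^1(\lambda)\rightarrow L^1(\lambda;\mathbb{R}^k)$ be a continuous polynomial, where $\lambda\in\mathcal{P}$, and let $C\subset L^1(\lambda)$ be non-empty, closed and convex. Let $N:\mathbb{R}^k\rightarrow\{0,\ldots,d\}$ be such that each set $\{N\le i\}$ is algebraic. Then there is $q_0\in C$ such that, for each $q\in C$,
\begin{gather*}
N(f(q))\le N(f(q_0))\qquad\lambda\text{-a.e.}
\end{gather*}
\end{lem}

\begin{proof}
The function $G(q)=\int N(f(q))\,d\lambda$ is lower semicontinuous, by Fatou's lemma. A polynomial curve which is not contained in an algebraic set meets it for finitely many values of the parameter. Hence, by Fubini's theorem, for all $q,q'\in C$ and almost all $s\in(0,1)$,
\begin{gather}\label{seg}
N\bigl(f((1-s)q+sq')\bigr)\ge\max\bigl\{N(f(q)),N(f(q'))\bigr\}\qquad\lambda\text{-a.e.}
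\end{gather}
The open sets $\{G>\sup_CG-1/i\}$ are therefore dense in $C$. By Baire's theorem, $G$ attains its supremum at some $q_0$. Now apply \eqref{seg} with $q'=q_0$.
\end{proof}

Fix a scheme with $r\ge1$. A finite set $F\subset T$ is {\em rich} if it contains at least two colors of each type. Let $\Y_F$ be the set of $y\in\Y$ supported by $F$, let $V_F\subset\mathbb{R}^F$ be its linear span, and let $n(\cdot)$ be the linear form on $V_F$ which equals 1 on $\Y_F$. If $F$ is rich, no two of the forms $n(u)$ and $u_t$, $t\in F$, are proportional.

\begin{lem}\label{ore}
Let $F$ be rich, $c\ne0$ and $k\ge0$. For $y\in\Y_F$, let $p_y$ be a real polynomial on $V_F$ with leading homogeneous part $c\,n(u)^ku^y/y!$. Suppose
\begin{gather}\label{coc}
p_y(u)\,p_{y'}(u+y)=p_{y'}(u)\,p_y(u+y')\qquad\text{for all }y,y'\in\Y_F.
\end{gather}
Then there are a unique polynomial $\pi$ and a unique $a\in\mathbb{R}^F$ such that
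\begin{gather*}
p_y(u)=\pi(n(u))\,(a+u)_y/y!\qquad\text{for all }y\in\Y_F.
\end{gather*}
\end{lem}

\begin{proof}
Let $f$ be an irreducible complex factor of some $p_y$. Let $A$ be the lattice generated by $\Y_F$, and let $A_0=\{v\in A:f(\cdot+v)=f\}$. Two translates of $f$ are proportional only if they are equal. Take a linear form $\chi$ on $V_F$ which vanishes on $A_0$, and give the weight $\chi(v)$ to the translate $f(\cdot+v)$, $v\in A$. Let $k_y$ be the number of such translates among the factors of $p_y$, with multiplicity. Comparing the total weights on the two sides of \eqref{coc} gives $k_{y'}\chi(y)=k_y\chi(y')$. Hence $\chi$ is unique up to a scalar, and $A_0$ spans a subspace of codimension at most one. Since $f$ is invariant under this subspace, it is a polynomial in one linear form, and so it has degree one.

In view of the leading parts, it follows that
\begin{gather*}
p_y(u)=\frac{c}{y!}\,\pi_y(n(u))\prod_{t\in F}p_{y,t}(u_t),
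\end{gather*}
where $\pi_y$ and $p_{y,t}$ are monic of degrees $k$ and $y_t$. By unique factorization, \eqref{coc} holds separately for each group of factors. Thus $\pi_y/\pi_{y'}$ has period 1, and therefore equals 1. Given $t$, choose $y'$ with $y'_t=1$ and write $p_{y',t}(z)=z+a_t$. Then
\begin{gather*}
\frac{p_{y,t}(z+1)}{p_{y,t}(z)}=\frac{z+a_t+y_t}{z+a_t},
\end{gather*}
so that $p_{y,t}(z)=(z+a_t)_{y_t}$. Unique factorization shows that $\pi$ and $a$ are unique, and hence real.
\end{proof}

\section{Results}

Our main result is the following.

\begin{thm}\label{main}
The following statements are equivalent.
\begin{itemize}
\item[(a)] $X$ is exchangeable and satisfies \eqref{poly} and \eqref{reg}.
\item[(b)] $X\in\LL$.
\item[(c)] $X$ is exchangeable and, for some scheme and some $\alpha,h,K$ as in the definition of $\LL$,
\begin{gather*}
\mu=M(m_1D_1+\cdots+m_rD_r)\,K\qquad\text{a.s.,}
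\end{gather*}
where $D_1,\ldots,D_r$ are independent Dirichlet processes with parameters $\alpha_1,\ldots,\alpha_r$.
\end{itemize}
In this case, the least $d$ for which \eqref{poly} holds is the order $m$.
\end{thm}

The proof is given after Theorem \ref{proj} and two lemmas. Let $d\ge2$, and let $\phi$ be a bounded symmetric kernel from $S^d$ to $S$ with $\phi(x)(S)=1$ for all $x$. For a finite signed measure $q$, define
\begin{gather}\label{defphi}
\Phi(q)=q^d\phi\qquad\text{and}\qquad\kappa_q(x)=d\int\phi(x,x_2,\ldots,x_d)\,q(dx_2)\cdots q(dx_d).
\end{gather}
The derivative of $\Phi$ at $q$ in the direction $b$ is $b\kappa_q$.

\begin{thm}\label{proj}
Let $\lambda\in\mathcal{P}$ satisfy $\lambda^d\abs{\phi}\ll\lambda$. Suppose that, for each probability $q\ll\lambda$,
\begin{gather}\label{sym}
\Phi(q)\ge0\qquad\text{and}\qquad\Phi(q)(dx)\,\kappa_q(x)(dy)\text{ is symmetric in }(x,y).
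\end{gather}
Then, for each probability $q\ll\lambda$,
\begin{gather}\label{idem}
\Phi(\Phi(q))=\Phi(q)\qquad\text{and}\qquad q\,\kappa_{\Phi(q)}=d\,\Phi(q).
\end{gather}
Moreover, there are a probability $w\ll\lambda$ which dominates all these $\Phi(q)$, a scheme of order $d$, and a measurable $h:S\rightarrow\Y$ such that
\begin{gather}\label{struct}
\Phi(q)=M(qh)\,K\qquad\text{for all }q\in L^1(w).
\end{gather}
Here $h$ has law $M(wh)$ under $w$, and $K$ is a r.c.d. for $w$ given $h$.
\end{thm}

\begin{proof}
{\em Step 1: a fixed point with maximal support.} The symmetry in \eqref{sym} is a homogeneous polynomial identity, so it holds on all of $L^1(\lambda)$. Equating the two marginals gives
\begin{gather*}
\Phi(q)\kappa_q=d\,q(S)^{d-1}\Phi(q).
\end{gather*}
Hence $\Psi(q)=\Phi(q)/q(S)^d$ has zero derivative at $q$ in the direction $\Psi(q)$. It follows that $\Psi$ is constant along the solutions of the differential equation $\dot q=\Psi(q)$ in $L^1(\lambda)$, and that these solutions are straight lines. If $q(S)=1$, we obtain
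\begin{gather*}
\Phi(q+s\Phi(q))=(1+s)^d\,\Phi(q)\qquad\text{for small }s.
\end{gather*}
The coefficients of $s^d$ and $s^{d-1}$ give \eqref{idem}.

Apply Lemma \ref{gen} to $f=\Phi$, with $N=1_{\mathbb{R}\setminus\{0\}}$ and $C$ the set of probabilities. We obtain a probability $w$ in the range of $\Phi$ which dominates every $\Phi(q)$. Then $\Phi(w)=w$. By polarization, applied to the restriction of $\phi$ to a $w$-null set, also $w^d\abs{\phi}\ll w$. In the rest of this proof, densities on $S$ are taken with respect to $w$.

\medskip

{\em Step 2: factorization.} For $q\in L^1(w)$, the density of $\Phi(z-q)$ at any point is a monic polynomial of degree $d$ in the constant $z$. The monic polynomials with at most $i$ distinct complex roots form an algebraic set. By Lemma \ref{gen}, we can choose $q_0\in L^1(w)$ for which the number of distinct roots is maximal a.e. For $a\in E$, let $f_y(z,a)$ be the density of $\Phi(z-q_0-a)$ at $y$.

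For almost all $y$, maximality prevents the roots of $f_y(\cdot,0)$ from splitting when $a$ moves near 0 in any $E_N$. By the argument principle, each root is then an analytic function $t(a)$. We identify such a germ $t$ with its countably many Taylor coefficients at $0$, and so with a point of $T=\mathbb{C}^{\mathbb{N}}$. This defines a counting measure $h(y)$ of mass $d$, measurable in $y$, such that
\begin{gather}\label{roots}
f_y(z,a)=\prod_{t\in h(y)}\bigl(z-t(a)\bigr).
\end{gather}
For $A\in\mathcal{B}_0$, let $\partial_A$ be the derivative with respect to $a$ in the direction $1_A$. Note that $\partial_St=1$. Put $\tau=wh$, and define probabilities $w_t$ by
\begin{gather*}
w(dy)\,h(y)(dt)=\tau(dt)\,w_t(dy).
\end{gather*}
We claim that $t(a)=t(0)+w_t(a)$ for $\tau$-almost all $t$, where $w_t(a)=\int a\,dw_t$.

Let $\Lambda$ be the sum of the measure $w(dx)\int\abs{\phi(x,\cdot)}(dy)\,dw^{d-1}$ and its transpose. Its marginals are dominated by $w$, so $\Lambda(dx,dy)=w(dy)\Lambda_y(dx)$ for some finite measures $\Lambda_y$. Let $g_{x,y}(z,a)$ be the density of $w(dx)\,\kappa_{z-q_0-a}(x)(dy)$ with respect to $\Lambda$. By \eqref{sym}, and since $\kappa$ is the derivative of $\Phi$, almost everywhere we have
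\begin{gather}\label{fg}
\frac{g_{x,y}}{f_y}=\frac{g_{y,x}}{f_x}\qquad\text{and}\qquad\int_Ag_{x,y}\,\Lambda_y(dx)=-\partial_Af_y.
\end{gather}
For $t\in h(y)$, let $\rho^t_{x,y}(a)$ be the residue of $g_{x,y}/f_y$ at $z=t(a)$. For $t\notin h(y)$, let $\rho^t_{x,y}=0$. The residue is an integral over a fixed small circle, so it is an analytic germ in $a$. If this germ is not zero, the first identity in \eqref{fg} shows that $f_x(t(a),a)=0$ near $0$, that is, $t\in h(x)$. Therefore \eqref{roots} and \eqref{fg} give
\begin{gather}\label{res}
\rho^t_{x,y}=\rho^t_{y,x}\qquad\text{and}\qquad\int_A\rho^t_{x,y}\,\Lambda_y(dx)=h(y)\{t\}\,\partial_At.
\end{gather}

Let $\Delta$ be a finite product of the operators $\partial_A$, possibly empty, followed by evaluation at $a=0$. For fixed $(y,t)$, the number $\Delta\rho^t_{x,y}$ is a fixed linear combination of finitely many coefficients of $g_{x,y}$. Hence it is $\Lambda_y$-integrable. The values of a complex measure on $\mathcal{B}_0$ determine its total variation, so \eqref{res} yields
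\begin{gather*}
\int\abs{\Delta\rho^t_{x,y}}\,\Lambda_y(dx)=h(y)\{t\}\,v(t),
\end{gather*}
where $v$ is a measurable function of $t$ alone, finite $\tau$-a.e. If $v$ is bounded on a measurable set $B\subset T$, then $\sum_{t\in B}\abs{\Delta\rho^t_{x,y}}$ is $\Lambda$-integrable. By symmetry, $\sum_{t\in B}\Delta\rho^t_{x,y}$ has the same integral over $A\times S$ and over $S\times A$. In other words,
\begin{gather*}
\int_B\Delta\partial_At\,\,\tau(dt)=\int_B(\Delta\partial_St)\,w_t(A)\,\tau(dt).
\end{gather*}
Since $\partial_St=1$, we conclude that $\partial_At(0)=w_t(A)$ and that all higher derivatives of $t$ vanish, for $\tau$-almost all $t$. This proves the claim.

Now take the terms of degree $d$ in $a$ in \eqref{roots}. For $a\in E$, and then by continuity for all $a\in L^1(w)$,
\begin{gather}\label{horn}
\Phi(a)(dx)=\prod_{t\in h(x)}w_t(a)\,\,w(dx).
\end{gather}

\medskip

{\em Step 3: the types.} Define $H:L^2(\tau)\rightarrow L^2(w)$ by $Hf(x)=\sum_{t\in h(x)}f(t)$. Its adjoint is $H^*a(t)=w_t(a)$. Let $a$ be a probability density bounded away from $0$ and $\infty$, and put $\ell=H^*a$ and $\ell'=H^*\Phi(a)$. By \eqref{idem} and \eqref{horn}, $H\log(\ell'/\ell)=0$. Since $\ell'-\ell$ is in the range of $H^*$, we get $\int(\ell'-\ell)\log(\ell'/\ell)\,d\tau=0$, and so $\ell'=\ell$. Let $(t_1,\ldots,t_d)$ list the points of $h(x)$ in random order, where $x\sim w$. The equality $\ell'=\ell$ reads
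\begin{gather}\label{one}
\mathbb{E}\bigl[\ell(t_2)\cdots\ell(t_d)\mid t_1\bigr]=1.
\end{gather}

Let $L=\{H^*a:a\text{ bounded},\,w(a)=0\}$. Its orthogonal complement is
\begin{gather*}
\mathcal{N}=\{f\in L^2(\tau):Hf\text{ is a.e. constant}\}.
\end{gather*}
Note that $1\in\mathcal{N}$, and that $Hf=\tau(f)$ for $f\in\mathcal{N}$. Fix $g\in L$ and put $\ell=1+sg$, with $s$ small. Define a bounded operator on $L^2(\tau)$ by
\begin{gather*}
C_sf(t)=\tau(f)-(d-1)\,\mathbb{E}\bigl[f(t_2)\,\ell(t_3)\cdots\ell(t_d)\mid t_1=t\bigr].
\end{gather*}
Differentiating \eqref{one} shows that $C_s$ vanishes on $L$, and hence on $\mathcal{N}^\perp$. For $f\in\mathcal{N}$, symmetry and \eqref{one} give
\begin{gather*}
C_s(\ell f)(t)=\tau(f)-\mathbb{E}\Bigl[\sum_{i\ge2}f(t_i)\,\,\ell(t_2)\cdots\ell(t_d)\Bigm|t_1=t\Bigr]=f(t).
\end{gather*}
Let $G$ be the operator on $\mathcal{N}$ which sends $f$ to the orthogonal projection of $gf$ on $\mathcal{N}$. We have shown that $C_s(I+sG)=I$ on $\mathcal{N}$. Thus $C_s=\sum_k(-sG)^k$ on $\mathcal{N}$ for small $s$. But $C_s$ is a polynomial in $s$, so $G$ is nilpotent. Since $G$ is self-adjoint, $G=0$.

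Therefore $\int gff'\,d\tau=0$ for all $g\in L$ and $f,f'\in\mathcal{N}$. This means that $H(ff')$ is constant. Taking $f'=f$ shows that $f$ is bounded, and so $\mathcal{N}$ is an algebra. For $f\in\mathcal{N}$, all the power sums $\sum_if(t_i)^k$ are a.s. constant. Hence $f$ takes finitely many values, and the indicators of its level sets are in $\mathcal{N}$. The sets whose indicators are in $\mathcal{N}$ form a field on which $\tau$ is integer-valued. Up to null sets, this field has finitely many atoms $T_1,\ldots,T_r$, and their indicators span $\mathcal{N}$. With $m_j=\tau(T_j)$ we obtain a scheme, and $h(x)\in\Y$ a.e.

Finally, let $\ell>0$ be bounded, with $\int_{T_j}\ell\,d\tau=m_j$ for all $j$. Then $f=\ell-1$ is in $\mathcal{N}^\perp$, and $C_0f=0$ gives $H^*Hf=f$. Hence $\ell=H^*a$, where $a=1+Hf$ and $w(a)=1$. Taking total masses in \eqref{horn} yields $\int\ell^{h(x)}w(dx)=1$. By homogeneity, for every bounded $\ell>0$,
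\begin{gather*}
\int\ell^{h(x)}\,w(dx)=\prod_j\Bigl(\frac1{m_j}\int_{T_j}\ell\,d\tau\Bigr)^{m_j}.
\end{gather*}
So $h$ has law $M(\tau)$ under $w$. For $q=aw$, we have $qh=(H^*a)\,\tau$, and \eqref{horn} becomes \eqref{struct}.
\end{proof}

In the next two lemmas, $X$ satisfies statement (a) of Theorem \ref{main}. We denote by $P_n$ the law of $(X_1,\ldots,X_n)$, and by $\sigma_n(x)$, $x\in S^n$, a symmetric version of the prediction rule.

We first normalize the rule. Multiply $R[\cdot]$ and $c_n$ by $n(n-1)\cdots(n-n_0)$, with $n_0\ge1$ large, and use \eqref{times}. After increasing $d$, we may assume that $c_0=c_1=0$ and
\begin{gather}\label{all}
c_n\,\sigma_n(x)=R[x]\qquad\text{for all }n\ge0\text{ and }P_n\text{-almost all }x.
\end{gather}
By exchangeability and M\"obius inversion, we can take
\begin{gather}\label{mob}
R_k(x)=\sum_{J\subset\{1,\ldots,k\}}(-1)^{k-\abs{J}}\,c_{\abs{J}}\,\sigma_{\abs{J}}(x_J).
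\end{gather}
Then $R_k$ is bounded and has a constant total mass $e_k$, and $c_n=\sum_k\binom nke_k$. We let $d$ be the last index for which $R_d$ is not $P_d$-a.e. zero, so that $d\ge2$. For almost all $\mu$ and all probabilities $q\ll\mu$,
\begin{gather}\label{avg}
\sum_{k\le d}\binom nk\,q^kR_k=c_n\,q^n\sigma_n.
\end{gather}
If $e_d=0$, letting $n\rightarrow\infty$ gives $q^dR_d=0$. Polarization then gives $R_d=0$ $P_d$-a.e., a contradiction. Hence we may assume $e_d=1$. From now on, $\phi=R_d$.

\begin{lem}\label{lead}
For almost all $\mu$, we have $\Phi(\mu)=\mu$, and the hypotheses of Theorem \ref{proj} hold for some $\lambda$ which dominates $\mu$ and $\nu$.
\end{lem}

\begin{proof}
By \eqref{avg}, $\Phi(\mu)(A)=\lim_n\mathbb{E}[\sigma_n(A)\mid\mu]=\mu(A)$ a.s. for each $A$.

By \eqref{reg} and exchangeability, $\sigma_{\abs{J}}(X_J)\ll\sigma_n$ a.s. for all $J\subset\{1,\ldots,n\}$. In view of \eqref{mob}, if $\abs{I}=d$ then
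\begin{gather}\label{append}
P_n(dx)\,\nu(dy)\ll P_{n+1}\qquad\text{and}\qquad P_n(dx)\,\abs{\phi(x_I)}(dy)\ll P_{n+1}.
\end{gather}
Define $\lambda_0=\mu+\nu$ and $\lambda_{k+1}=\lambda_k+\lambda_k^d\abs{\phi}$. Then $\mathbb{E}(\lambda_k^n)\ll P_n$ for all $k$ and $n$. Indeed, this measure is a sum of terms obtained from the laws $P_N$ by appending points as in \eqref{append}, permuting, and taking marginals. Let $\lambda$ be a probability equivalent to $\sum_k\lambda_k$. Then $\lambda^d\abs{\phi}\ll\lambda$, and each fixed $P_n$-null set is a.s. $\lambda^n$-null.

By exchangeability, the measure $R[x](dy)\,R[x,y](dz)$ is symmetric in $(y,z)$ for $P_n$-almost all $x$. Subtracting $R[x](dy)\,R[x](dz)$ shows that
\begin{gather*}
\sum_{\abs{I}\le d}\ \sum_{\abs{J}\le d-1}R_{\abs{I}}(x_I)(dy)\,R_{\abs{J}+1}(x_J,y)(dz)
\end{gather*}
is symmetric. For almost all $\mu$, this property and \eqref{all} hold $\lambda^n$-a.e. for every $n$. Let $q\ll\lambda$ be a probability. Then \eqref{avg} holds, and it gives $\Phi(q)\ge0$. Integrate the last display with respect to $q^n$. The number of disjoint pairs with $\abs{I}=d$ and $\abs{J}=d-1$ is of order $n^{2d-1}$, and each contributes $d^{-1}\Phi(q)(dy)\,\kappa_q(y)(dz)$. The other pairs contribute $O(n^{2d-2})$ in norm. This proves \eqref{sym}.
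\end{proof}

Theorem \ref{proj} now provides a scheme for almost every $\mu$. We next remove the dependence on $\mu$. The idea is to name each color by a probability measure on $S$.

\begin{lem}\label{glue}
There are a scheme, a measurable $h:S\rightarrow\Y$ and a r.c.d. $K$ for $\nu$ given $h$, all non-random, with the following properties. No $(\nu h)_j$ is concentrated at one point. Almost surely, $\mu h$ is discrete and
\begin{gather}\label{model}
\Phi(q)=M(qh)\,K\qquad\text{for all probabilities }q\ll\mu.
\end{gather}
In particular, $\mu=M(\mu h)K$ a.s. Moreover, for some constant $c$ and all large $n$,
\begin{gather}\label{close}
\Bigl\lVert\sigma_nh-\frac1n\sum_{i=1}^nh(X_i)\Bigr\rVert\le\frac cn\qquad\text{a.s.}
\end{gather}
\end{lem}

\begin{proof}
Put $\nu^*=\Phi(\nu)$ and $\kappa=\kappa_{\nu^*}$. These objects are non-random, and \eqref{idem} gives $\Phi(\nu^*)=\nu^*$ and $\nu\kappa=d\,\nu^*$. Fix $\mu$ as in Lemma \ref{lead}. Until the end of this proof, $w,T_j,m_j,h,K$ are the objects given by Theorem \ref{proj} for this $\mu$, and $\tau=wh$. We shall not need them to be measurable in $\mu$. Both $\mu$ and $\nu^*$ are dominated by $w$.

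\medskip

{\em Step 1: naming the colors.} Let $\beta=\nu^*h$ and $b_j=\beta_j/m_j$, so that $\nu^*=M(\beta)K$. For $t\in T_j$, draw independent colors $t_2,\ldots,t_d$, of which $m_j-1$ have law $b_j$ and $m_l$ have law $b_l$ for each $l\ne j$. Then draw $y$ from $K(\delta_t+\sum_{i\ge2}\delta_{t_i})$, and let $p_t\in\mathcal{P}$ be the law of $y$. Since $\beta\ll\tau$, we have $\int p_t\,\tau(dt)\ll w$. For the same reason, $h(y)=\delta_t+\sum_{i\ge2}\delta_{t_i}$ a.s., for $\tau$-almost all $t$. Differentiating \eqref{struct} at $\nu^*$, and computing the mean of $h(y)$, we get
\begin{gather}\label{pt}
\kappa(x)=\sum_{t\in h(x)}p_t\quad w\text{-a.e.}\qquad\text{and}\qquad p_th=\beta+\delta_t-b_j\quad\tau\text{-a.e. on }T_j.
\end{gather}
Call the type $j$ {\em inert} if $b_j$ is a point mass, and {\em active} otherwise. By \eqref{pt}, outside a $\tau$-null set, the map $t\mapsto p_t$ is injective on the union of the active types and does not take the value $\nu^*$ there. On an inert type, $p_t=\nu^*$ exactly when $t$ is the atom of $b_j$. Let $\hat b_j$ be the image of $b_j$ under $t\mapsto p_t$ if $j$ is active, and let $\hat b_j=0$ otherwise. Put
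\begin{gather*}
\hat h(x)=\sum_{t\in h(x),\ t\text{ active}}\delta_{p_t}.
\end{gather*}

We have $\nu^*(dx)\,h(x)(dt)=\beta(dt)\,p_t(dx)$. Hence, for $a\in E$, the density of $\Phi(a\nu^*)$ with respect to $\nu^*$ is $\prod_{t\in h(x)}p_t(a)$. By unique factorization, $\hat h$ is determined $\nu^*$-a.e. by $\Phi$ and $\nu^*$. So there is a map $h_0$, not depending on $\mu$, such that $\hat h=h_0$ $\nu^*$-a.e. Put $\beta^0=\nu^*h_0$.

The non-zero $\hat b_j$ are mutually singular. Up to $\beta^0$-null sets, they are carried by the minimal non-null sets $B$ for which $h_0(\cdot)(B)$ is $\nu^*$-a.e. constant. Therefore, after renumbering, the active types define a scheme $(T^0_j,m_j)$ on $\mathcal{P}$ which does not depend on $\mu$. Let $m$ be its order and $\Y^0$ its space of counting measures. We take $h_0$ to be $\Y^0$-valued, and define the non-random kernel
\begin{gather*}
h^*(x)=\kappa(x)h_0-(d-1)\,\beta^0.
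\end{gather*}

\medskip

{\em Step 2: $h^*=\hat h$ holds $\mu$-a.e.} For $t\in T_j$, put $\gamma_t=p_th_0-\beta^0+\hat b_j$. By \eqref{pt},
\begin{gather}\label{gam}
h^*(x)=\sum_{t\in h(x)}\gamma_t\qquad w\text{-a.e.}
\end{gather}
Since $\int p_t\,\beta(dt)=d\,\nu^*$, we have $p_th_0=p_t\hat h$ for $\beta$-almost all $t$. For these $t$, by \eqref{pt}, $\gamma_t=\delta_{p_t}$ if $t$ is active, while $\gamma_t=0$ and $p_t=\nu^*$ if $t$ is inert. Hence the non-random set
\begin{gather*}
S_0=\Bigl\{y\in S:h^*(y)=h_0(y)\ \text{ and }\ \kappa(y)=\sum_{p\in h_0(y)}p+(d-m)\,\nu^*\Bigr\}
\end{gather*}
satisfies $\nu^*(S_0)=1$. The random variable $(\mu\kappa)(S_0^c)$ is a.s. non-negative, by \eqref{pt}, and its expectation is $(\nu\kappa)(S_0^c)=0$. Discarding a null set of values of $\mu$, we get $p_t(S_0)=1$ for $\mu h$-almost all $t$.

Fix such a $t\in T_j$, outside the $\tau$-null sets met above, and draw $t_2,\ldots,t_d,y$ as in Step 1. Almost surely, $y\in S_0$ and
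\begin{gather*}
h_0(y)=\gamma_t+\sum_{i\ge2}\gamma_{t_i},\qquad\kappa(y)=p_t+\sum_{i\ge2}p_{t_i}.
\end{gather*}
Thus $\gamma_t$ is a difference of counting measures. No $\hat b_l$ is a point mass, so any given point of $\mathcal{P}$ is missed by all the $\gamma_{t_i}$ with positive probability. It follows that $\gamma_t\ge0$. Comparing the masses of the sets $T_l^0$, we find that $\gamma_t=0$ if $j$ is inert, and $\gamma_t=\delta_p$ for some $p\in T^0_j$ if $j$ is active. The second condition defining $S_0$ now gives $p_t=\nu^*$ in the first case and $p_t=p$ in the second.

In conclusion, under $\mu$ the inert colors are constant and, by \eqref{gam}, $h^*=\hat h\in\Y^0$ a.e. So $h^*$ is a one-to-one relabeling of $h$ under $\mu$. After a change on a $\nu$-null set, $h^*$ takes values in $\Y^0$. Also $\nu h^*=\beta^0$, which is not concentrated at one point on any type.

\medskip

{\em Step 3: discreteness.} For a probability $q\ll\mu$, \eqref{struct} gives $\Phi(q)\ll\mu$ and $\Phi(q)h^*=qh^*$. By polarization, $\phi(x)h^*=d^{-1}\sum_ih^*(x_i)$ for $P_d$-almost all $x$. Together with \eqref{all}, this proves \eqref{close} for $h^*$. Hence the expected number of points of $h^*(X_{n+1})$ not present in $h^*(X_1),\ldots,h^*(X_n)$ tends to $0$. This number is at least the expected mass of the non-atomic part of $\mu h^*$. So $\mu h^*$ is a.s. discrete.

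\medskip

{\em Step 4: the kernel.} Let $y\in\Y^0$ be made of atoms of $\mu h^*$, and let $F$ be its support. Each $p\in F$ equals $p_t$ for an atom $t$ of $\tau$, so $p\ll w$. Let $\zeta$ be a measure on $F$ with $\zeta(T_j^0)=m_j$ for all $j$, and put
\begin{gather*}
q=\nu^*+\sum_{p\in F}\zeta\{p\}\,(p-\nu^*).
\end{gather*}
By \eqref{pt}, $qh$ corresponds to $\zeta$ on the active types and equals $\beta$ on the inert ones. Applying \eqref{struct} to $q$ and to $\mu$ gives
\begin{gather*}
\Phi\Bigl(\nu^*+\sum_{p\in F}\zeta\{p\}\,(p-\nu^*)\Bigr)=\sum_{y'\in\Y^0_F}M(\zeta)\{y'\}\,\,\mu(\cdot\mid h^*=y').
\end{gather*}
The left side does not involve $\mu$, and the functions $\zeta\mapsto M(\zeta)\{y'\}$ are linearly independent. By interpolation, $\mu(\cdot\mid h^*=y)$ is a measurable function $K^*(y)$ of $y$ alone. Where this function is not a probability, replace it by $\nu$. Since $\nu=\mathbb{E}(\mu)$, the kernel $K^*$ is a r.c.d. for $\nu$ given $h^*$. The lemma holds with $h^*$ and $K^*$.
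\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Under (c), the conjugacy of the Dirichlet process \cite{FERG} gives \eqref{rule}. Since a prediction rule determines the law of $X$, (b) and (c) are equivalent. Expanding the numerator of $Q(\alpha+\sum_ih(X_i))$ gives \eqref{poly} for all $n\ge0$, with $d=m$, with $R_k\ge0$, and with $c_n=\prod_j(\alpha(T_j)+nm_j)_{m_j}$. Hence (b) implies (a).

To see that $d<m$ is impossible, choose $B\subset T$ with $0<\alpha_j(B)<\alpha(T_j)$ for all $j$. The sets
\begin{gather}\label{a01}
A_0=\{x:h(x)(B)=0\}\qquad\text{and}\qquad A_1=\{x:h(x)(B)=m\}
\end{gather}
have positive $\nu$-measure, and $\nu^n\ll P_n$. Take $n\ge m$ large, and draw $x_i^0$ from $\nu(\cdot\mid A_0)$ and $x_i^1$ from $\nu(\cdot\mid A_1)$, independently. By \eqref{rule}, $\sigma_n(x_1^{\epsilon_1},\ldots,x_n^{\epsilon_n})(A_1)$ is a.s. a polynomial of degree $m$ in $\sum_i\epsilon_i$. So it has degree $m$ as a function on $\{0,1\}^n$, whereas \eqref{poly} bounds this degree by $d$.

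It remains to prove that (a) implies (c). Take the scheme, $h$ and $K$ from Lemma \ref{glue}. If $r=0$, then $\mu$ is non-random and (c) holds. Assume $r\ge1$, and write
\begin{gather*}
\beta=\mu h=\sum_jm_jD_j,\qquad Y_n=h(X_n),\qquad U_n=Y_1+\cdots+Y_n,
\end{gather*}
where $D_j$ is a discrete random probability on $T_j$. We must find the law of $(D_1,\ldots,D_r)$.

\medskip

{\em Step 1: a finite set of colors.} Given $\beta$ and $U_n$, the vector $(X_1,\ldots,X_n)$ is obtained by dealing out the colors of $U_n$ at random and applying $K$. Hence the conditional law of $\beta$ given $\mathcal{F}_n$ has the form $\Pi_{U_n}$. Put $s(u)=\int M(\beta)\,\Pi_u(d\beta)$. For almost all values $(y_1,\ldots,y_n)$ of $(Y_1,\ldots,Y_n)$, and with $u=\sum_iy_i$,
\begin{gather}
c_n\,s(u)=\sum_{\abs{I}\le d}\tilde R_{\abs{I}}(y_I),\label{s1}\\
s(u)(dx)\,s(u+x)(dy)=\int M(\beta)(dx)\,M(\beta)(dy)\,\Pi_u(d\beta).\label{s2}
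\end{gather}
Here $\tilde R_k(y_1,\ldots,y_k)$ is the image under $h$ of $(K(y_1)\times\cdots\times K(y_k))R_k$, and \eqref{s1} follows by conditioning \eqref{all} on $Y_1,\ldots,Y_n$.

Call a rich set $F$ {\em good} if \eqref{s1} and \eqref{s2} hold for all finite sequences in $\Y_F$, and $q^d\tilde R_d=M(\int y\,q(dy))$ for all probabilities $q$ on $\Y_F$. Given $\beta$, every finite sequence in $\Y$ made of atoms of $\beta$ has positive probability. By this remark and \eqref{model}, a.s. every rich set of atoms of $\beta$ is good. In particular, the support of $U_{n+1}$ is a.s. good whenever it is rich. Using the remark again, a.s. every rich set $F$ of atoms has the further property that
\begin{gather}\label{ext}
F\cup\operatorname{supp}x\text{ is good for }s(u)\text{-almost all }x,
\end{gather}
whenever $u$ is a sum of elements of $\Y_F$ with support $F$.

Fix a good $F$ with this property. By \eqref{s1}, $c_ns(u)$ is a polynomial in the multiplicities with which the elements of $\Y_F$ occur. It depends on them only through $u$, so it is a polynomial on $V_F$. Its leading part is $n^dM(u/n)/d!$, where $n=n(u)$. By \eqref{s2}, Lemma \ref{ore} applies to $p_y(u)=c_ns(u)\{y\}$, and gives
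\begin{gather}\label{old}
c_n\,s(u)\{y\}=\pi(n)\,(a+u)_y/y!\qquad\text{for }y\in\Y_F.
\end{gather}
By uniqueness, $\pi$ and $(a_t:t\in F)$ do not change if $F$ is replaced by a larger good set.

\medskip

{\em Step 2: the colors outside $F$.} Let $z$ be a counting measure on $F$ with $z(T_j)\le m_j$ for all $j$. Let $B$ be a measurable set of counting measures on $T\setminus F$, and put $p_{z,B}(u)=z!\,c_n\,s(u)(z+B)$. Let $y\in\Y_F$, and let $u$ have support $F$. We compute
\begin{gather*}
J=c_nc_{n+1}\,z!\,y!\int M(\beta)(z+B)\,\,M(\beta)\{y\}\,\,\Pi_u(d\beta)
\end{gather*}
by applying \eqref{s2} in both orders. By \eqref{ext} and \eqref{old},
\begin{gather*}
J=p_{z,B}(u)\,\pi(n+1)\,(a+u+z)_y=\pi(n)\,(a+u)_y\,p_{z,B}(u+y).
\end{gather*}
The last equality extends to $V_F$ as a polynomial identity. It says that the rational function $p_{z,B}(u)/[\pi(n)(a+u)_z]$ is invariant under translation by $\Y_F$. So this function is a constant $W_z(B)$, and
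\begin{gather*}
J=W_z(B)\,\pi(n)\,\pi(n+1)\,(a+u)_{z+y}.
\end{gather*}
On the other hand, $z!\,M(\beta)(z+B)$ equals $\prod_{t\in z}\beta\{t\}$ times a factor which depends on $z$ only through the numbers $z(T_j)$. Hence $J$ depends on $(z,y)$ only through $z+y$. If $z'(T_j)=z(T_j)$ for all $j$, there are $y,y'\in\Y_F$ with $z+y=z'+y'$. Therefore $W_{z'}(B)=W_z(B)$.

We now sum the formula $c_ns(u)(z+B)=\pi(n)\,W_z(B)\,(a+u)_z/z!$ over all $z$ with prescribed values $z(T_j)=k_j$. By Vandermonde's identity, the sum of $(a+u)_z/z!$ is $\prod_j(A_j)_{k_j}/k_j!$, where $A_j=\sum_{t\in F\cap T_j}a_t+nm_j$. If a factor $z_t$ is inserted, with $t\in T_j$ and $k_j\ge1$, the $j$-th factor becomes $(a_t+u_t)(A_j+1)_{k_j-1}/(k_j-1)!$. Thus, under $s(u)$, the law of the part outside $F$ depends only on $n$, and the mean mass at $t\in F\cap T_j$ is $a_t+u_t$ times a function of $(j,n)$. Consequently, if $c_n\ne0$, there are a number $\rho_{j,n}$ and a signed measure $\eta_{j,n}$ such that
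\begin{gather}\label{lin}
\int y|_{T_j}\,s(u)(dy)=\rho_{j,n}\,u|_{T_j}+\eta_{j,n}
\end{gather}
whenever $u$ is a sum of $n$ elements of $\Y_F$.

\medskip

{\em Step 3: the coefficients are non-random.} By Lemma \ref{glue}, a sample $x'$ from $\nu^{2r}$ has a rich set of colors with positive probability. By \eqref{append}, $P_n\times\nu^{2r}\ll P_{n+2r}$. By Fubini's theorem, we can fix $x'$ with a rich set of colors $F_0$ such that, for all $n$, the set $F=F_0\cup\operatorname{supp}U_n$ is a.s. good and satisfies \eqref{ext}. The coefficients in \eqref{lin} are determined by the $u$ supported by $F_0$. Hence, for large $n$, they are non-random and
\begin{gather*}
m_j\,\mathbb{E}(D_j\mid\mathcal{F}_n)=\rho_{j,n}\,U_n|_{T_j}+\eta_{j,n}\qquad\text{a.s.}
\end{gather*}

With positive probability, $D_j$ has two distinct atoms $t$ and $t'$. So any a.s. property of $U_n|_{T_j}$ holds at a pair of values $nm_j\delta_t$ and $nm_j\delta_{t'}$. Applied to \eqref{close}, this shows that $\rho_{j,n}>0$ for large $n$. Applied to the martingale property of $\mathbb{E}(D_j\mid\mathcal{F}_n)$, it gives
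\begin{gather*}
\rho_{j,n}=\rho_{j,n+1}(1+\rho_{j,n})\qquad\text{and}\qquad\eta_{j,n+1}=(1-\rho_{j,n+1})\,\eta_{j,n}.
\end{gather*}
Therefore $\alpha_j=\eta_{j,n}/\rho_{j,n}$ does not depend on $n$. With $\theta_j=\alpha_j(T_j)$, for large $n$,
\begin{gather}\label{pol}
\mathbb{E}(D_j\mid\mathcal{F}_n)=\frac{\alpha_j+U_n|_{T_j}}{\theta_j+nm_j}\qquad\text{a.s.}
\end{gather}
By \eqref{reg}, the numerator is a.s. a non-negative measure which dominates $(\nu h)_j$. Evaluating it at a pair of values as above, we see that $\alpha_j\ge0$ and $(\nu h)_j\ll\alpha_j$. In particular, $\alpha_j$ is neither zero nor concentrated at one point.

\medskip

{\em Step 4: the prior.} Given $(D_1,\ldots,D_r)$, let the $Z_{j,i}$, $i\ge1$, be independent with $Z_{j,i}\sim D_j$. The sequence $(Y_n)$ can be realized by cutting the $j$-th row into blocks of length $m_j$. By sufficiency, \eqref{pol} remains true if $\mathcal{F}_n$ is replaced by $\sigma(Z_{l,i}:l\le r,\,i\le nm_l)$. Fix $k_1,\ldots,k_r\ge0$ and put
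\begin{gather*}
\xi=\mathbb{E}(D_j\mid Z_{l,i}:l\le r,\,i\le k_l).
\end{gather*}
Taking conditional expectations in \eqref{pol}, with $n$ large, gives
\begin{gather*}
(\theta_j+nm_j)\,\xi=\alpha_j+\sum_{i\le k_j}\delta_{Z_{j,i}}+(nm_j-k_j)\,\xi.
\end{gather*}
So $\xi=(\alpha_j+\sum_{i\le k_j}\delta_{Z_{j,i}})/(\theta_j+k_j)$, whatever the $k_l$ with $l\ne j$. The rows are therefore independent Dirichlet sequences. By \cite{BM}, their directing measures $D_j$ are independent Dirichlet processes with parameters $\alpha_j$. This proves (c).
\end{proof}

Ferguson \cite{FERG} asked for a prior with large support and a manageable posterior. Theorem \ref{main} shows that, among polynomial rules, his solution is the only one. Say that $\mu$ has {\em full finite-dimensional support} if, for every measurable partition $A_1,\ldots,A_k$ of $S$ with $\nu(A_i)>0$, the support of $(\mu(A_1),\ldots,\mu(A_k))$ is the whole simplex.

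\begin{cor}\label{supp}
Let $X$ be exchangeable and satisfy \eqref{poly} and \eqref{reg}. Then $\mu$ has full finite-dimensional support if and only if $X$ is a Dirichlet sequence.
\end{cor}

\begin{proof}
Dirichlet distributions have full support. Conversely, assume the support condition. For the sets in \eqref{a01}, Theorem \ref{main} gives $\mu(A_0)\mu(A_1)\le4^{-m}$ a.s. This forces $m\le1$. Next, fix $A\in\mathcal{B}_0$ and $\epsilon>0$, and put
\begin{gather*}
A'=\{x\in A:K(h(x))(A)\le1-\epsilon\}.
\end{gather*}
Then $\mu(A')\le1-\epsilon$ a.s., and so $\nu(A')=0$. It follows that $K(h(x))=\delta_x$ for $\nu$-almost all $x$. If $m=1$, then \eqref{rule} is the Dirichlet rule. If $m=0$, then $\nu$ is a point mass and the same conclusion holds.
\end{proof}

Our last theorem concerns rational rules. It shows that, when $\mu$ has a positive density, they never lead beyond the histogram structure of \cite[Example 1]{BDLPR}.

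\begin{thm}\label{hist}
Let $X$ be exchangeable and satisfy \eqref{rat}. Suppose that $\mu$ is a.s. equivalent to a fixed $\sigma$-finite measure. Then there is a non-random countable partition $\mathcal{H}\subset\mathcal{B}$ of $S$, with $\nu(H)>0$ for all $H\in\mathcal{H}$, such that
\begin{gather*}
\mu=\sum_{H\in\mathcal{H}}\mu(H)\,\nu(\cdot\mid H)\qquad\text{a.s.}
\end{gather*}
\end{thm}

\begin{proof}
The measure $\mu$ is a.s. equivalent to $\nu$, and so $P_n$ is equivalent to $\nu^n$. As before, by \eqref{times}, we may assume that $R[x]=R[x](S)\,\sigma_n(x)$ a.e. for all $n\ge0$, with $R_0=R_1=0$. By M\"obius inversion, we may also assume that $R_k(x)\ll\nu$ for all $x$. Let $d$ be the last index for which $R_d$ is not a.e. zero. Define $\Phi$ and $\kappa_q$ by \eqref{defphi} with $\phi=R_d$, and put $C(q)=\Phi(q)(S)$.

Let $q\ll\nu$ be a probability. Under $q^\infty$, the law of large numbers for $U$-statistics gives $\binom nd^{-1}R[x_1,\ldots,x_n](A)\rightarrow\Phi(q)(A)$ a.s. Hence $\abs{\Phi(q)(A)}\le\abs{C(q)}$, and the polynomial $C$ is not zero. If $C(q)\ne0$, then
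\begin{gather}\label{qlim}
\sigma_n(x_1,\ldots,x_n)(A)\longrightarrow\Phi(q)(A)/C(q)\qquad q^\infty\text{-a.s.}
\end{gather}

Since $C(\mu)$ might vanish, we approach $\mu$ from nearby. Fix $A\in\mathcal{B}$ and $\delta>0$. Let $G_n$ be the event that the frequency of $A$ among $X_1,\ldots,X_n$ differs from $\mu(A)$ by more than $\delta$. By Hoeffding's inequality, $P(G_n)\le2e^{-2n\delta^2}$. Since $\sigma_n(A)=\mathbb{E}[\mu(A)\mid\mathcal{F}_n]$, we have $\abs{\sigma_n(A)-\mu(A)}\le3\delta$ outside $G_n\cup\{P(G_n\mid\mathcal{F}_n)>\delta\}$. By Markov's inequality, for almost all $\mu$,
\begin{gather*}
\sum_ne^{n\delta^2}\,\mu^n\bigl\{x:\abs{\sigma_n(x)(A)-\mu(A)}>3\delta\bigr\}<\infty.
\end{gather*}
By \eqref{qlim}, it follows that $\abs{\Phi(q)(A)/C(q)-\mu(A)}\le3\delta$ whenever $q\le e^{\delta^2}\mu$ and $C(q)\ne0$. Choose a probability $q_1$ with bounded density with respect to $\mu$ and with $C(q_1)\ne0$. Put $q_s=(1-s)\mu+sq_1$, so that $C(q_s)\ne0$ for small $s>0$. For each $A$, we obtain
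\begin{gather}\label{mulim}
\mu(A)=\lim_{s\downarrow0}\,\Phi(q_s)(A)/C(q_s)\qquad\text{a.s.}
\end{gather}

For $a\in E$, let $f_y(a)$ and $g_{x,y}(a)$ be the $\nu$-densities at $y$ of $\Phi(a\nu)$ and $\kappa_{a\nu}(x)$. Put $k_x(a)=\kappa_{a\nu}(x)(S)$, and regard $C$ as a polynomial on $E$. By \eqref{mulim}, the set of $y$ for which $f_y$ is the zero polynomial is $\nu$-null. By exchangeability,
\begin{gather*}
R[x,z](S)\,\,R[x](dy)\,\,R[x,y](dz)
\end{gather*}
is symmetric in $(y,z)$ for $\nu^n$-almost all $x$. Subtract $R[x](S)\,R[x](dy)\,R[x](dz)$, integrate with respect to $q^n$, and take the terms of order $n^{3d-1}$, as in Lemma \ref{lead}. For $\nu^2$-almost all $(x,y)$, this gives
\begin{gather*}
f_x\,(C\,g_{x,y}+k_yf_y)=f_y\,(C\,g_{y,x}+k_xf_x).
\end{gather*}
In particular, $f_y$ divides $C\,f_x\,g_{x,y}$.

Fix $y$ outside a null set. Let $F$ be an irreducible factor of $f_y$, of multiplicity $k$, which does not divide $C$. Choose $A\in\mathcal{B}_0$ with $\partial_AF\ne0$. Then $F^k$ does not divide $\partial_Af_y=\int_Ag_{x,y}\,\nu(dx)$. So $F^k$ does not divide $g_{x,y}$ for a set of $x$ of positive measure, and $F$ divides $f_x$ for almost all these $x$. Since $f_x$ has at most $d$ irreducible factors, only countably many $F$, up to scalars, can divide $f_x$ on a set of positive measure.

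Adding the factors of $C$, we conclude that $f_y$ takes countably many values up to scalars, outside a null set. These values define $\mathcal{H}$. For $H\in\mathcal{H}$, the restrictions to $H$ of all the measures $\Phi(a\nu)$ are multiples of one signed measure. By continuity, the same holds for $\Phi(q)$ with $q\in L^1(\nu)$. By \eqref{mulim}, it holds a.s. for $\mu$, and hence for $\nu=\mathbb{E}(\mu)$.
\end{proof}

\begin{cor}\label{smooth}
Let $S\subset\mathbb{R}^p$ be open and connected. If $X$ is exchangeable, has a rational prediction rule, and $\mu$ has a.s. a positive Lebesgue density of class $C^1$, then $X$ is i.i.d.
\end{cor}

\begin{proof}
Take two independent copies of $\mu$. By Theorem \ref{hist}, the ratio of their densities is a $C^1$ function with countably many values outside a null set. Its gradient vanishes a.e. on each level set, and hence everywhere. So the two copies coincide, and $\mu$ is non-random.
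\end{proof}

\section{Open problems and examples}

We list three questions which our results leave open, and then give examples showing the role of the assumptions.

\begin{itemize}

\item\textbf{Rational rules.} Theorem \ref{hist} determines the form of $\mu$, but not the law of the weights $\mu(H)$. A full classification has to include Example \ref{tilt} and P\'olya trees of finite depth. For finite $S$, it should be related to the models of \cite{DMS}.

\item\textbf{General dependence on $n$.} In \eqref{poly}, the kernels are fixed, apart from weights which are rational in $n$. Does Theorem \ref{main} hold in every degree if the kernels $R_k$ vary freely with $n$? Our proof would need, first of all, the convergence of the leading term.

\item\textbf{Unbounded degree.} Suitable P\'olya trees of infinite depth select densities and have large support, and their predictive densities are infinite products of rational factors \cite{LAV}. Is there a structure theorem for rules whose degree grows slowly with $n$?

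\end{itemize}

\begin{ex}\textbf{(Example \ref{two} continued).}
Let $S$ be finite, and suppose that all finite strings have positive probability. If $\alpha_j$ has $k_j$ atoms, then $h$ takes $\prod_j\binom{k_j+m_j-1}{m_j}$ values, and this number cannot exceed the size of $S$. So, on two points, every exchangeable polynomial rule is linear. On three points there is exactly one more family, up to relabeling. With $S=\{0,1,2\}$, $s_n=X_1+\cdots+X_n$ and $a,b>0$, it is
\begin{gather*}
\sigma_n\{x\}=\binom2x\,\frac{(a+s_n)_x\,(b+2n-s_n)_{2-x}}{(a+b+2n)_2}.
\end{gather*}
This is the Hardy--Weinberg model with a beta prior on the allele frequency.
\end{ex}

\begin{ex}\label{line}
Choose a line in $\mathbb{R}^2$ from a non-atomic distribution. Let $\mu$ be any non-atomic probability on that line which depends measurably on it. Two observations determine $\mu$, so that
\begin{gather*}
\sigma_n=\mu=\binom n2^{-1}\sum_{i<j}R_2(X_i,X_j)\qquad\text{for }n\ge2,
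\end{gather*}
with a suitable $R_2$. Thus \eqref{poly} holds. However, $\nu$ gives no mass to any line, so \eqref{reg} fails and $X\notin\LL$.
\end{ex}

\begin{ex}\label{tilt}
Let $f>0$ be bounded and measurable on $S$. Consider the prior whose density with respect to the Dirichlet prior with parameter $\alpha$ is proportional to $\int f\,d\mu$. With $\alpha^{(n)}=\alpha+\sum_{i\le n}\delta_{X_i}$, its prediction rule is
\begin{gather*}
\sigma_n(dx)=\frac{\bigl(f(x)+\int f\,d\alpha^{(n)}\bigr)\,\alpha^{(n)}(dx)}{(\alpha(S)+n+1)\int f\,d\alpha^{(n)}}.
\end{gather*}
This rule is rational of degree two and satisfies \eqref{reg}, and $\mu$ has full finite-dimensional support. If $f$ is not $\alpha$-a.e. constant, the prior is not Dirichlet. Hence the non-random normalization in \eqref{poly} cannot be dropped from Theorem \ref{main} or from Corollary \ref{supp}.
\end{ex}

\end{document}
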